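\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{{\mathbb{R}}}
\newcommand\Hy{{\mathbb{H}}}
\newcommand\dist{\operatorname{dist}}

\title{Kalai's separator conjecture for acute-angled polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalai conjectured that the graph of a simple $d$-polytope with $N$ vertices has a balanced separator of size $O(N^{1-1/(d-1)})$. This is known to be false in general. We prove it for all acute-angled hyperbolic polytopes of finite volume, in particular for Coxeter polytopes. The exponent is best possible for $3\le d\le 8$, and for $d\ge 9$ the bound $\pi/2$ on the dihedral angles cannot be increased.
\end{abstract}
\maketitle

\section{Introduction}

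The planar separator theorem of Lipton and Tarjan \cite{LT} shows that the graph of a $3$-polytope with $N$ vertices falls into pieces of size at most $2N/3$ after the removal of $O(\sqrt N)$ vertices. Kalai \cite{Kalai} conjectured that the same holds for simple $d$-polytopes with $O(N^{1-1/(d-1)})$ in place of $O(\sqrt N)$. This is the bound one gets for a grid on a $(d-1)$-dimensional sphere. Loiskekoski and Ziegler \cite{LZ1} disproved the conjecture, and later found simple $4$-polytopes in which every separator has at least a constant times $N/\log N$ vertices \cite{LZ2}. This leaves the problem of deciding which polytopes obey Kalai's bound.

The known positive results concern graphs defined by balls. Miller, Teng, Thurston and Vavasis \cite{MTTV} proved a bound with Kalai's exponent for intersection graphs of balls in $S^{d-1}$ that overlap with bounded multiplicity. Spielman and Teng \cite{ST} obtained the corresponding estimate for the first eigenvalue. Kisfaludi-Bak \cite{KB} found the same exponent for intersection graphs of equal balls in the hyperbolic space $\Hy^d$, with separators measured in cliques.

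In this paper we consider acute-angled polytopes, that is, polytopes whose dihedral angles do not exceed $\pi/2$. In Euclidean space these are just the products of simplices. In $\Hy^d$ they include the fundamental polytopes of all reflection groups of finite covolume, and for $d\ge4$ no description of their combinatorial types is known. The theorem of \cite{MTTV} applies to the graph of adjacent facets of a compact acute-angled polytope. It does not give Kalai's bound for the graph of vertices and edges, because a single facet may carry a large share of the vertices. The theorem of \cite{KB} does not give it either, because the lengths of the edges are not controlled.

We prove that Kalai's bound holds for every acute-angled polytope of finite volume. To our knowledge this is new even for compact Coxeter polytopes of dimension $d\ge4$. We then show that for $d\ge9$ the bound fails as soon as the angles are allowed to reach $\pi/2+\varepsilon$. In these dimensions, therefore, we know exactly which upper bounds on the dihedral angles imply Kalai's conjecture. We do not determine the critical angle for $4\le d\le8$, and we prove that the exponent is optimal only for $d\le8$.

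Several ingredients are borrowed. Cutting by a random hyperplane through a centrepoint comes from \cite{MTTV} and \cite{KB}. Balancing a map to the sphere in order to obtain test functions is due to Hersch \cite{Hersch} and Li--Yau \cite{LY}; it was used for graphs in \cite{ST} and for reflection groups by Agol \cite{Agol}. What makes these methods applicable here is a uniform bound on the number of edges that come near a given point. Our examples with angles close to $\pi/2$ are deformed products, in the spirit of Amenta and Ziegler \cite{AZ}. Other relations between dihedral angles and combinatorics, including examples with many facets and angles bounded away from $\pi$, are discussed by Gromov \cite{Gromov}.

Section~\ref{sec:statements} states the theorems, and Section~\ref{sec:background} recalls the facts about hyperbolic polytopes that we use. In Section~\ref{sec:edges} we estimate the angles under which the edges of an acute-angled polytope are seen from a point. Section~\ref{sec:lemmas} prepares the examples. The theorems are proved in Section~\ref{sec:proofs}.

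\section{Statement of the main results}\label{sec:statements}

By a \emph{polytope of finite volume} in $\Hy^d$ we mean the convex hull, with non-empty interior, of finitely many points of $\Hy^d\cup\partial\Hy^d$. In the Klein model it is an ordinary convex polytope. Its \emph{graph} $G(P)$ consists of all its vertices, ideal ones included, and its edges. Throughout the paper $d\ge3$ and
\[
\beta=1-\frac1{d-1}.
\]

Let $G$ be a connected graph with $N\ge2$ vertices. We write $s(G)$ for the least number of vertices whose removal leaves only components with at most $2N/3$ vertices. We write $b(G)$ for the least number of edges joining a set of $\lfloor N/2\rfloor$ vertices to its complement. Removing one end of each such edge shows that $s(G)\le b(G)$. Finally, $\lambda_1(G)$ is the least positive eigenvalue of the combinatorial Laplacian of $G$.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. If $P\subset\Hy^d$ is an acute-angled polytope of finite volume whose graph has $N$ vertices and maximal degree $D$, then
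\[
s(G(P))\le b(G(P))\le C\,d^{3/2}(DN)^{\beta}.
\]
\end{theorem}

Here $D=d$ if $P$ is compact, and $D\le2^{d-1}$ in general (see Section~\ref{sec:background}). So Kalai's bound holds with a constant that depends only on the dimension. It has a spectral counterpart, which for $d=3$ is contained in \cite{ST}.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that for $d\ge4$ every compact acute-angled polytope $P\subset\Hy^d$ with $N$ vertices satisfies
\[
\lambda_1(G(P))\le C\,d^2N^{-2/(d-1)}.
\]
\end{theorem}

The next two theorems concern the sharpness of Theorem~\ref{thm1}.

\begin{theorem}\label{thm3}
For $3\le d\le8$ there are $c>0$ and right-angled polytopes $P\subset\Hy^d$ of finite volume, with an arbitrarily large number $N$ of vertices, such that $s(G(P))\ge cN^\beta$. For $d=3$ and $d=4$ they can be chosen compact.
\end{theorem}

\begin{theorem}\label{thm4}
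For $d\ge9$ there is $c>0$ with the following property. For every $\varepsilon>0$ there are compact simple polytopes $P\subset\Hy^d$, with an arbitrarily large number $N$ of vertices, such that all dihedral angles of $P$ are less than $\pi/2+\varepsilon$ and $s(G(P))\ge cN/\log N$.
\end{theorem}

\section{Hyperbolic space and acute-angled polytopes}\label{sec:background}

We represent $\Hy^d$ as a sheet of the hyperboloid $(x,x)=-1$ in a space of signature $(d,1)$. A polytope $P$ is given by inequalities $(e_i,x)\le0$, where the $e_i$ are the outward unit normals of its facets. We need the following properties of an acute-angled polytope of finite volume; see \cite{Andreev} and \cite{Vinberg}.
\begin{enumerate}
\item[(A1)] We have $(e_i,e_j)\le0$ for all $i\ne j$, whether or not the two facets are adjacent.
\item[(A2)] The link of a finite vertex is a simplex, and the link of an ideal vertex is a product of simplices.
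\end{enumerate}
By (A2), a finite vertex has degree $d$ and an ideal vertex has degree at most $2^{d-1}$. In particular, a compact acute-angled polytope is simple.

If $P$ is right-angled, the reflections in its facets generate a discrete group with fundamental domain $P$, and any two mirrors of this group that meet are orthogonal. The right-angled dodecahedron and $120$-cell are compact examples in dimensions $3$ and $4$. Non-compact right-angled polytopes of finite volume exist for $3\le d\le8$ \cite{PV}.

Fix a point $o\in\Hy^d$. For $x\ne o$, finite or ideal, let $u_o(x)$ be the unit tangent vector at $o$ that points towards $x$.

\begin{lemma}\label{lem:visual}
If a closed convex set $X\subset\Hy^d$ is at distance $r>0$ from $o$, then $u_o(X)$ lies in a spherical cap of radius at most $\pi e^{-r}$.
\end{lemma}

\begin{proof}
Let $p$ be the point of $X$ nearest to $o$. The hyperplane through $p$ orthogonal to the segment $op$ bounds a half-space that contains $X$ but not $o$. This half-space is seen from $o$ as a cap whose radius $\alpha<\pi/2$ is the angle of parallelism, so $\sin\alpha=1/\cosh r$. Hence $\alpha\le\frac\pi2\sin\alpha\le\pi e^{-r}$.
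\end{proof}

We shall also use Rado's centrepoint theorem \cite{Rado}: for a finite set $U\subset\R^d$ there is a point $o$ such that every closed half-space containing $o$ contains at least $|U|/(d+1)$ points of $U$.

\section{The edges of an acute-angled polytope seen from a point}\label{sec:edges}

In this section $P\subset\Hy^d$ is acute-angled and has finite volume. Define $\rho>0$ by $\tanh^2\rho=1/(2d)$, so that $1/\sqrt{2d}\le\rho\le1/2$. All balls are closed.

\begin{lemma}\label{lem:local}
A ball of radius $\rho$ with centre in $P$ meets at most $4d$ facets and at most $2^{4d}$ edges of $P$.
\end{lemma}

\begin{proof}
Let $x$ be the centre. Suppose that the ball meets the facets with normals $e_1,\dots,e_m$, and let $h_i\le\rho$ be the distances from $x$ to their hyperplanes. Since $x\in P$, we can write
\[
e_i=(\sinh h_i)\,x+(\cosh h_i)\,n_i,
\]
where $n_i$ is a unit tangent vector at $x$. Put $t_{ij}=(n_i,n_j)$ and $a=1/(2d)$. By (A1),
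\[
t_{ij}\le\tanh h_i\tanh h_j\le a\qquad(i\ne j).
\]

We now apply the quadratic linear programming bound for spherical codes (cf.~\cite{DGS}). The polynomial $f(t)=(t+1)(t-a)$ is non-positive on $[-1,a]$, so $\sum_{i,j}f(t_{ij})\le mf(1)\le2m$. The matrix $(t_{ij})$ is positive semi-definite, with trace $m$ and rank at most $d$. Hence $\sum t_{ij}\ge0$ and $\sum t_{ij}^2\ge m^2/d$, which gives
\[
\sum_{i,j}f(t_{ij})\ge\frac{m^2}d-am^2=\frac{m^2}{2d}.
\]
Thus $m\le4d$. An edge is determined by the set of facets containing it, and if the edge meets the ball then so do all these facets. This proves the second assertion.
\end{proof}

\begin{proposition}\label{prop:edges}
There is an absolute constant $C_0$ with the following property. Let $o\in\Hy^d$, and let $r_1\le\dots\le r_M$ be the distances from $o$ to $M$ distinct edges of $P$. Then
\[
e^{-r_j}\le C_0\sqrt d\;j^{-1/(d-1)}\qquad(1\le j\le M).
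\]
\end{proposition}

\begin{proof}
Put $r=r_j$, and choose a maximal subset $Z$ of $P\cap B(o,r)$ whose points are at distance more than $\rho$ from one another. The balls of radius $\rho/2$ around these points are disjoint and lie in $B(o,r+\rho/2)$. Therefore
\[
|Z|\le\frac{\int_0^{r+\rho/2}\sinh^{d-1}t\,dt}{\int_0^{\rho/2}\sinh^{d-1}t\,dt}
\le\frac d{d-1}\Big(\frac2\rho\Big)^d e^{(d-1)(r+\rho/2)}.
\]
Each of the first $j$ edges meets a ball of radius $\rho$ with centre in $Z$. By Lemma~\ref{lem:local},
\[
j\le2^{4d}|Z|\le\frac32\,\big(32\sqrt{2d}\big)^d\,e^{(d-1)(r+1/4)}.
\]
Now take the root of order $d-1$ and note that $d^{1/(d-1)}$ is bounded.
\end{proof}

From now on we write $A=C_0\sqrt d$.

\begin{proposition}\label{prop:cut}
Let $U$ be a set of more than $2d+2$ vertices of $P$, and let $M$ be the number of edges with both ends in $U$. Then $U$ can be divided into two parts, each of size at most $(1-\frac1{2d+2})|U|$, that are joined by at most $4AM^\beta$ edges.
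\end{proposition}

\begin{proof}
Let $o$ be a centrepoint of $U$ in the Klein model. A point outside the open unit ball lies in a closed half-space that contains at most one point of the closed ball. Since $|U|/(d+1)>1$, it follows that $o\in\Hy^d$.

Choose a hyperplane $\Pi$ through $o$ with uniformly distributed unit normal in the tangent space at $o$. Almost surely its closure contains no vertex of $P$, except possibly $o$. Divide $U$ according to the two sides of $\Pi$, and if $o\in U$ assign it to either part. Each part has at most
\[
\frac d{d+1}|U|+1\le\Big(1-\frac1{2d+2}\Big)|U|
\]
elements.

Consider an edge $vw$ at distance $r>0$ from $o$. The probability that $\Pi$ separates $v$ from $w$ is $\theta/\pi$, where $\theta$ is the angle between $u_o(v)$ and $u_o(w)$. By Lemma~\ref{lem:visual}, the edge joins the two parts with probability at most $2e^{-r}$. This bound is trivially true for $r=0$ as well. By Proposition~\ref{prop:edges}, the expected number of edges joining the two parts is at most
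\[
2A\sum_{j=1}^Mj^{-1/(d-1)}\le\frac{2A}\beta M^\beta\le4AM^\beta,
\]
because $\beta\ge1/2$. Some choice of $\Pi$ therefore gives the required division.
\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

The first lemma shows that a polytope has no small separator if its boundary looks like a fine uniform subdivision of a sphere or a box. In it we take facets together with their ideal vertices.

\begin{lemma}\label{lem:tiling}
Let $Y$ be the unit sphere $S^{d-1}$ or a rectangular box in $\R^{d-1}$, let $K\ge1$, and let $0<\delta\le1/K$. Let $P$ be a $d$-polytope with $N$ vertices, and let $\mathcal F$ be a set of its facets that covers all vertices but at most one. Suppose that $\varphi\colon\bigcup\mathcal F\to Y$ is a homeomorphism and that
\begin{enumerate}
\item[(a)] each member of $\mathcal F$ has at most $K$ vertices, and each vertex lies in at most $K$ members of $\mathcal F$;
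\item[(b)] for $F\in\mathcal F$ the set $\varphi(F)$ is a convex polytope of volume at least $\delta^{d-1}/K$, contained in a ball of radius $K\delta$.
\end{enumerate}
Then $N\ge c\,\delta^{-(d-1)}$ and $s(G(P))\ge cN^\beta$, where $c>0$ depends only on $Y$ and $K$.
\end{lemma}

\begin{proof}
All implied constants depend only on $Y$ and $K$. By (b) we have $|\mathcal F|\asymp\delta^{-(d-1)}$, and by (a) we have $N\asymp|\mathcal F|$.

Let $S$ be a set of vertices realising $s(G(P))$. It is non-empty, so we may assume that $K^2|S|+1\le N/12$; otherwise $|S|\gg N$. The components of $G(P)-S$ can be grouped into two sets $V_1,V_2$ of at most $2N/3$ vertices each. Indeed, take for $V_1$ a component with at least $N/3$ vertices if there is one, and otherwise add components to $V_1$ until it has that many vertices. Then $|V_i|\ge N/3-|S|\ge N/4$.

The graph of a facet is connected. Hence a member of $\mathcal F$ with no vertex in $S$ has all its vertices in one $V_i$, and we say that it has type $i$. The remaining members of $\mathcal F$ have type $0$. There are at most $K|S|$ of these, and they contain at most $K^2|S|$ vertices. So for $i=1,2$ at least $N/6$ vertices lie in facets of type $i$, and there are at least $N/(6K)$ such facets. By (b), the union $X_i$ of their images in $Y$ has volume $\gg1$.

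Two facets that meet have a common vertex, so $X_1$ and $X_2$ are disjoint. By the isoperimetric inequality for the sphere, or the relative isoperimetric inequality for the box, the boundary of $X_1$ in $Y$ has $(d-2)$-dimensional volume $\gg1$. This boundary is covered by the boundaries of the sets $\varphi(F)$ with $F$ of type $0$. Each of these sets is convex and lies in a ball of radius $K\delta$, so its boundary has volume $\ll\delta^{d-2}$. Therefore $|S|\gg\delta^{-(d-2)}\gg N^\beta$.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $W$ be the group generated by the reflections in the facets of a compact right-angled polytope in $\Hy^d$, and let $o\in\Hy^d$. For $R\ge1$ let $P_R$ be the intersection of all closed half-spaces that contain $B(o,R)$ and are bounded by mirrors of $W$. There is $L$, independent of $R$, such that $P_R\subset B(o,R+L)$.
\end{lemma}

\begin{proof}
Let $l$ be the diameter of a chamber of $W$. A unit speed geodesic leaves the chamber in which it starts, so it crosses some mirror transversally at a time in $[0,l]$. A transversal crossing persists under a small change of the initial vector, and $W$ acts cocompactly on the unit tangent bundle. Hence there is $\theta_0>0$ such that every unit speed geodesic crosses a mirror at an angle of at least $\theta_0$ at some time in $[-1,l+1]$.

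Choose $L_1>0$ with $e^{L_1}\sin\theta_0>1$. Every ray from $o$ crosses a mirror at an angle $\theta\in[\theta_0,\pi/2]$ and at a distance $t\in[R+L_1,R+L_1+l+2]$ from $o$. The distance $h$ from $o$ to this mirror satisfies
\[
\sinh h=\sinh t\,\sin\theta\ge e^{L_1}\sin\theta_0\,\sinh R>\sinh R.
\]
So the mirror bounds one of the half-spaces defining $P_R$, and beyond it the ray lies outside $P_R$. We can take $L=L_1+l+2$.
\end{proof}

The last lemma produces polytopes whose angles barely exceed $\pi/2$.

\begin{lemma}\label{lem:product}
Let $Q$ be a simple $q$-polytope whose facets are coloured with the colours $1,\dots,k$ so that distinct facets of the same colour are disjoint. For every $\varepsilon>0$, the product of $Q$ with a $(k+1)$-simplex is combinatorially equivalent to a compact polytope in $\Hy^{q+k+1}$ all of whose dihedral angles are less than $\pi/2+\varepsilon$.
\end{lemma}

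\begin{proof}
It suffices to find such a polytope in Euclidean space. If we then shrink it towards the centre of the Klein model, its hyperbolic dihedral angles converge to the Euclidean ones. We may assume that $\varepsilon<\pi/2$. A dihedral angle is less than $\pi/2+\varepsilon$ exactly when the two outward unit normals have inner product less than $\sin\varepsilon$.

Let $f_0,\dots,f_k$ be the standard basis of $\R^{k+1}$. Fix $0<\eta<\sin\varepsilon$ and put
\[
f_*=-f_0-\eta(f_1+\dots+f_k).
\]
The vectors $f_0,\dots,f_k,f_*$ span $\R^{k+1}$ and satisfy a linear relation with positive coefficients. They are therefore the outward normals of a simplex $\Sigma$.

Write $Q=\{y\in\R^q:\langle a_F,y\rangle\le b_F\}$, where $F$ runs over the facets, and let $\kappa(F)$ be the colour of $F$. For $\sigma,\tau>0$ define $P\subset\R^{k+1}\times\R^q$ by
\[
x\in\sigma\Sigma,\qquad \tau\langle a_F,y\rangle-\langle f_{\kappa(F)},x\rangle\le b_F\quad\text{for all }F.
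\]
In the coordinates $x'=x/\sigma$ and $y'=\tau y$ these conditions read
\[
x'\in\Sigma,\qquad \langle a_F,y'\rangle-\sigma\langle f_{\kappa(F)},x'\rangle\le b_F.
\]
For $\sigma=0$ they define the simple polytope $\Sigma\times Q$, whose combinatorial type is stable under small changes of the inequalities. We can thus fix $\sigma>0$ so that $P$ has this type for every $\tau>0$.

As $\tau\to0$, the outward normals of $P$ tend to the vectors $f_0,\dots,f_k,f_*$ and $-f_{\kappa(F)}$. Facets of the same colour are not adjacent, so the normals of two adjacent facets have different limits. Two different vectors among
\[
f_0,\ \pm f_1,\ \dots,\ \pm f_k,\ f_*/|f_*|
\]
have inner product at most $\eta$. Hence all dihedral angles of $P$ are less than $\pi/2+\varepsilon$ when $\tau$ is small.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}]
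We select $\lfloor N/2\rfloor$ vertices in stages. At stage $i$ we have a set $U_i$ of undecided vertices, of which $m_i\le|U_i|$ must still be selected. At the start $U_0$ is the set of all vertices and $m_0=\lfloor N/2\rfloor$.

If $|U_i|>2d+2$, divide $U_i$ into parts $U'$ and $U''$ by Proposition~\ref{prop:cut}. If $m_i\le|U'|$, reject all of $U''$ and put $U_{i+1}=U'$, $m_{i+1}=m_i$. Otherwise select all of $U'$ and put $U_{i+1}=U''$, $m_{i+1}=m_i-|U'|$. Once $|U_i|\le2d+2$, select any $m_i$ of its vertices and reject the others.

An edge between a selected and a rejected vertex either joins $U'$ to $U''$ at some stage, or has both ends in the last set $U_i$. We have $|U_i|\le(1-\frac1{2d+2})^iN$, and at most $D|U_i|$ edges have both ends in $U_i$. Since $\beta\ge1/2$,
\[
b(G(P))\le4A(DN)^\beta\sum_{i\ge0}\Big(1-\frac1{2d+2}\Big)^{i/2}+\binom{2d+2}2
\le16(d+1)A(DN)^\beta+2(d+1)^2.
\]
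Finally $D\ge d$ and $N>d$, so $(DN)^\beta\ge d$ and the last term can be absorbed into the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $o\in\Hy^d$ minimise the sum of the distances to the vertices of $P$, and put $u(v)=u_o(v)$ for each vertex $v\ne o$. If $o$ is not a vertex, the first variation formula gives $\sum_vu(v)=0$. If $o$ is a vertex, it gives $|\sum_{v\ne o}u(v)|\le1$, and we define $u(o)$ to be the negative of this sum. In both cases
\[
\sum_vu(v)=0,\qquad|u(v)|\le1,\qquad\sum_v|u(v)|^2\ge N-1.
\]

If an edge $vw$ is at distance $r$ from $o$, then $|u(v)-u(w)|\le2\pi e^{-r}$. This follows from Lemma~\ref{lem:visual} for $r>0$ and is clear for $r=0$. We use the $d$ coordinates of $u$ as test functions and add the resulting inequalities. The polytope has $M=dN/2$ edges, so Proposition~\ref{prop:edges} gives
\[
(N-1)\,\lambda_1(G(P))\le\sum_{vw}|u(v)-u(w)|^2\le4\pi^2A^2\sum_{j=1}^Mj^{-2/(d-1)}\le12\pi^2A^2M^{1-2/(d-1)}.
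\]
The last step uses $d\ge4$. Since $A^2=C_0^2d$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $3\le d\le8$. Take a right-angled polytope $T$ of finite volume with a vertex at $\infty$ in the upper half-space model, and let $W$ be its reflection group. The vertical facets of $T$ stand over the facets of a rectangular box $Y\subset\R^{d-1}$, which we place with a corner at the origin. Let $W_\infty$ be generated by the reflections in these facets. For an integer $m\ge1$, let $T_m$ be the union of the $m^{d-1}$ images of $T$ under $W_\infty$ that lie over the box $mY$.

All these chambers lie above every non-vertical mirror of $W$. Hence $T_m$ is the set of points over $mY$ that lie above the hemispheres bounding these chambers. It is thus a convex polytope of finite volume bounded by mirrors, so it is right-angled. Let $\mathcal F$ be the set of its non-vertical facets. They cover all vertices except $\infty$, and vertical projection maps their union homeomorphically onto $mY$. The image of a facet is the set where its hemisphere is the highest. This set is given by linear inequalities, so it is a convex polytope.

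Each member of $\mathcal F$ contains a facet of a chamber and lies on a hemisphere whose radius takes one of finitely many values. So its projection has volume bounded below and diameter bounded above, independently of $m$. The vertices of $T_m$ are vertices of its chambers, and a bounded region of $mY$ lies under boundedly many of these chambers. Consequently the vertical projection divided by $m$ satisfies the hypotheses of Lemma~\ref{lem:tiling} for large $m$, with $\delta=1/m$ and $K$ independent of $m$. This proves the first assertion.

Now let $d=3$ or $4$, and take the polytope $P_R$ of Lemma~\ref{lem:hull}. It is compact and right-angled, and it is a union of chambers. Let $\mathcal F$ be the set of all its facets. The map $u_o$ is a homeomorphism from $\partial P_R$ onto $S^{d-1}$ and takes facets to convex spherical polytopes. We verify (a) and (b) of Lemma~\ref{lem:tiling} with $\delta=e^{-R}$.

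Every point of $\partial P_R$ is at a distance between $R$ and $R+L$ from $o$. If $x,y$ lie in the same facet and $z$ is their midpoint, the identity
\[
\cosh\dist(o,x)+\cosh\dist(o,y)=2\cosh\dist(o,z)\,\cosh\tfrac12\dist(x,y)
\]
gives $\cosh\frac12\dist(x,y)\le e^L$. So the facets have bounded diameter. Their vertices are vertices of chambers and $P_R$ is simple, which proves (a).

By Lemma~\ref{lem:visual}, the image of a facet lies in a cap of radius $\pi\delta$. On a hyperplane at distance $h$ from $o$, the Jacobian of $u_o$ at a point at distance $t$ from $o$ is $\sinh h/\sinh^dt$. On a facet of $P_R$ this is at least $\sinh R/\sinh^d(R+L)$, which is bounded below by a constant multiple of $\delta^{d-1}$. Since every facet of $P_R$ contains a facet of a chamber, (b) follows. Lemma~\ref{lem:tiling} now applies for all large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
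By \cite{LZ2}, there are $c_0>0$ and simple $4$-polytopes $Q_0$, with an arbitrarily large number $N_0$ of vertices, such that $s(G(Q_0))\ge c_0N_0/\log N_0$.

Let $Q$ be obtained from $Q_0$ by truncating its vertices, then its edges, and then its $2$-faces. This is the simple polytope dual to the barycentric subdivision of $\partial Q_0$. Its vertices are the complete flags of $Q_0$, and two of them are adjacent if they differ in one face. Its facets correspond to the non-empty proper faces of $Q_0$, and two facets meet only if one of the two faces contains the other. Colouring each facet by the dimension of its face, we obtain a colouring as in Lemma~\ref{lem:product} with four colours. Apply that lemma with $k=d-5\ge4$, leaving the extra colours unused. We get a compact simple polytope $P\subset\Hy^d$ with all dihedral angles less than $\pi/2+\varepsilon$.

A vertex of $P$ consists of a flag of $Q_0$ and a vertex of a simplex. Sending it to the vertex of the flag defines a map from the vertices of $P$ to those of $Q_0$. Every fibre has $w=24(k+2)$ elements and spans a connected subgraph of $G(P)$. The fibres over adjacent vertices are joined by an edge. In particular $N=wN_0$.

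Let $S$ realise $s(G(P))$, and let $S_0$ be its image in $G(Q_0)$. The preimage of a component of $G(Q_0)-S_0$ is connected and avoids $S$, so it has at most $2N/3$ vertices. The component itself therefore has at most $2N_0/3$ vertices. Hence
\[
s(G(P))\ge|S_0|\ge s(G(Q_0))\ge\frac{c_0}{w}\cdot\frac N{\log N},
\]
and $w=24(d-3)$ depends only on $d$.
\end{proof}

\end{document}
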